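\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Rdd}{\mathbb{R}^{2d}}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\nuc}{\mathcal{N}(L^2,M^1_v)}
\newcommand{\VV}{\mathfrak{V}}

\title[A comparison of operator windows]{Equivalent norms for modulation spaces from a comparison of operator windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skrettingland showed that the window in the modulation space norm may be replaced by any non-zero operator whose adjoint is nuclear from $L^2$ to $M^1_v$. We give a short proof of this theorem, for all $1\le p,q\le\infty$ and all moderate weights, and with the explicit constants. The upper and the lower bound are a single inequality between two operator windows, read in its two directions. This inequality is obtained from Moyal's identity by taking a supremum. The argument also applies to windows with values in a Banach space.
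\end{abstract}

\maketitle

\section{Introduction}

Feichtinger's modulation spaces \cite{Fei} classify a function $\psi$ on $\Rd$ by the way it is spread over the time-frequency plane. One tests $\psi$ against the time-frequency shifts $\pi(z)\phi$ of a \textit{window} $\phi$, which gives the \textit{short-time Fourier transform} (STFT)
\[
V_\phi\psi(z)=\inner{\psi}{\pi(z)\phi}\quad\text{for } z\in\Rdd,
\]
and then measures the result in a weighted mixed-norm space. With the Gaussian $\varphi_0$ as window this defines the norm $\|\psi\|_{M^{p,q}_m}=\|V_{\varphi_0}\psi\|_{L^{p,q}_m}$. It is a classical fact that every non-zero window in $M^1_v$ gives an equivalent norm when $m$ is $v$-moderate \cite[Ch.~11]{Gro}.

Skrettingland \cite[Thm.~5.1]{Skr} extended this fact from functions to operators. He replaced the STFT by the $L^2$-valued function $\VV_S\psi(z)=S\pi(z)^*\psi$ and proved, with explicit constants, that
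\begin{equation}\label{eq:intro}
\|\VV_S\psi\|_{L^{p,q}_m}\asymp\|\psi\|_{M^{p,q}_m}
\end{equation}
whenever $S\neq0$ and $S^*$ is nuclear from $L^2$ to $M^1_v$. The descriptions of modulation spaces in \cite{Skr} by Weyl operators, positive Cohen's class distributions and localization operators all rest on \eqref{eq:intro}. The purpose of this note is to give a simpler proof.

The existing proofs treat the two bounds in \eqref{eq:intro} by different methods. In \cite{Skr} the upper bound is obtained by summing scalar estimates. For the lower bound one constructs a synthesis operator $\VV_S^*$, proves that it is bounded on the vector-valued spaces $L^{p,q}_m$, derives an inversion formula on $L^2$ from an operator version of Moyal's identity, and extends this formula to distributions by weak* approximation. A remark in \cite[Sec.~5]{Skr} offers a shortcut: by the singular value decomposition, $\VV_S\psi$ dominates a multiple of one scalar STFT. That argument takes the classical theorem as an input and does not derive the stated constant. Guo and Zhao \cite{GZ} later characterized the bounded operators for which \eqref{eq:intro} holds. They prove a pointwise upper bound with Khinchin's inequality, and follow the synthesis route of \cite{Skr} for the lower bound. For weights of polynomial growth, D\"orfler, Luef, McNulty and Skrettingland \cite{DLMS} obtain a characterization as part of a coorbit theory for operators, based on operator-valued twisted convolutions.

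We will instead compare two arbitrary operator windows $A$ and $B$. If $|\VV_A\psi|$ denotes the function $z\mapsto\|\VV_A\psi(z)\|_{L^2}$, the comparison reads
\begin{equation}\label{eq:introcompare}
\|B\gamma\|_{L^2}\,|\VV_A\psi|\le|\VV_A\gamma|*|\VV_B\psi|,
\end{equation}
where $\gamma$ is an auxiliary function. Taking $A=S$ and $B=\varphi_0\otimes\varphi_0$ gives the upper bound in \eqref{eq:intro}, and \textit{interchanging $A$ and $B$ gives the lower bound}. No synthesis operator, operator inversion formula, approximation argument or spectral decomposition is involved, and the classical theorem is not assumed.

For rank-one $A$ and $B$, \eqref{eq:introcompare} is the well-known change-of-window inequality \cite[Lem.~11.3.3]{Gro}, and our proof uses the same reconstruction formula as the classical one. The case $B=\varphi_0\otimes\varphi_0$, $\gamma=\varphi_0$ is, up to a constant factor, the pointwise bound of \cite[Sec.~3.2]{GZ}. What we add is the observation that $|\VV_A\psi|$ is a supremum of scalar STFTs and that the scalar inequality survives a supremum over \textit{both} of its windows, together with a choice of $\gamma$ that produces the explicit lower constant.

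Sections \ref{sec:tfa} and \ref{sec:windows} contain the definitions and a few elementary facts. The only result from time-frequency analysis that we quote is Moyal's identity on $L^2$. The theorem is proved in Section \ref{sec:main}. In Section \ref{sec:other} we note that the same proof covers the class of Guo and Zhao, as well as local norms other than that of $L^2$.

\subsection*{Notation and conventions}
We write $L^2$ for $L^2(\Rd)$ and $\|\cdot\|_2$ for its norm. As in \cite{Skr}, the dual $X'$ of a Banach space consists of the bounded antilinear functionals, and $\inner{\cdot}{\cdot}$ denotes both the duality and the inner product of $L^2$. Rank-one operators are written $(\xi\otimes\phi)\psi=\inner{\psi}{\phi}\xi$. The Hilbert-Schmidt operators $\HS$ carry the inner product $\inner{S}{T}_{\HS}=\operatorname{tr}(ST^*)$, so that $\inner{S}{\xi\otimes\phi}_{\HS}=\inner{S\phi}{\xi}$. Norms of measurable functions may be infinite, and $0\cdot\infty=0$.

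\section{Time-frequency analysis}\label{sec:tfa}

For $z=(x,\omega)\in\Rdd$ let $\pi(z)\phi(t)=e^{2\pi i\omega\cdot t}\phi(t-x)$. These operators are unitary on $L^2$, and up to factors of modulus one we have $\pi(z)\pi(w)=\pi(z+w)$ and $\pi(z)^*=\pi(-z)$. For $\phi,\psi\in L^2$ the STFT $V_\phi\psi(z)=\inner{\psi}{\pi(z)\phi}$ is continuous, and
\begin{equation}\label{eq:flip}
|V_\phi\psi(z)|=|V_\psi\phi(-z)|.
\end{equation}
\textit{Moyal's identity} \cite[Thm.~3.2.1]{Gro} states that $V_\phi\psi\in L^2(\Rdd)$ and that for all $\alpha,\beta,\gamma,f\in L^2$
\begin{equation}\label{eq:moyal}
\int_{\Rdd}V_\gamma\alpha(w)\overline{V_\beta f(w)}\,dw=\inner{\alpha}{f}\inner{\beta}{\gamma}.
\end{equation}

\subsection{Weights and mixed-norm spaces}
Throughout, $v:\Rdd\to[1,\infty)$ is continuous and even, with $v(z+w)\le v(z)v(w)$. A measurable function $m\geq0$ is \textit{$v$-moderate} if $m(z+w)\le C_v^m v(w)m(z)$ for some constant $C_v^m>0$. For $1\le p,q\le\infty$ we put
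\[
\|F\|_{L^{p,q}_m}=\Big(\int_{\Rd}\Big(\int_{\Rd}|F(x,\omega)|^pm(x,\omega)^p\,dx\Big)^{q/p}d\omega\Big)^{1/q},
\]
with essential suprema for infinite exponents, and $L^1_v=L^{1,1}_v$. If $K,F\geq0$ are measurable, then $m\cdot(K*F)\le C_v^m\,(vK)*(mF)$ pointwise. Minkowski's integral inequality, in $x$ and then in $\omega$, therefore gives
\begin{equation}\label{eq:young}
\|K*F\|_{L^{p,q}_m}\le C_v^m\|K\|_{L^1_v}\|F\|_{L^{p,q}_m}.
\end{equation}

\subsection{Modulation spaces}
Let $\varphi_0(t)=2^{d/4}e^{-\pi|t|^2}$, so that $\|\varphi_0\|_2=1$. The space $M^1_v$ consists of those $\phi\in L^2$ for which $\|\phi\|_{M^1_v}=\|V_{\varphi_0}\phi\|_{L^1_v}$ is finite. It contains $\varphi_0$, because $|V_{\varphi_0}\varphi_0(z)|=e^{-\pi|z|^2/2}$ and $v$ grows at most exponentially. The following properties are standard. We include the proof to make clear that they do not depend on any change of window.

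\begin{lem}\label{lem:basic}
\begin{enumerate}[(a)]
\item $M^1_v$ is a Banach space, and $\|\phi\|_2\le\|\phi\|_{M^1_v}$.
\item For $\phi\in M^1_v$ the map $w\mapsto\pi(w)\phi$ is continuous into $M^1_v$, and $\|\pi(w)\phi\|_{M^1_v}\le v(w)\|\phi\|_{M^1_v}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:moyal}, $\|\phi\|_2^2=\int|V_{\varphi_0}\phi|^2\le\|\phi\|_2\|\phi\|_{M^1_v}$. Hence a Cauchy sequence in $M^1_v$ converges in $L^2$. Its STFTs then converge pointwise, and Fatou's lemma gives convergence in $M^1_v$. For (b), if $z=(x,\omega)$ and $w=(x',\omega')$, then
\[
V_{\varphi_0}(\pi(w)\phi)(z)=e^{-2\pi ix'\cdot(\omega-\omega')}V_{\varphi_0}\phi(z-w).
\]
Translations and modulations act strongly continuously on $L^1_v$, and translation by $w$ has norm at most $v(w)$.
\end{proof}

For $\psi\in(M^1_v)'$ and $\phi\in M^1_v$ the formula $V_\phi\psi(z)=\inner{\psi}{\pi(z)\phi}$ thus still defines a continuous function. The modulation space $M^{p,q}_m$ consists of those $\psi\in(M^1_v)'$ for which $\|\psi\|_{M^{p,q}_m}=\|V_{\varphi_0}\psi\|_{L^{p,q}_m}$ is finite. Elements of $L^2$ act on $M^1_v$ through the inner product.

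\section{Operators as windows}\label{sec:windows}

By an \textit{operator window} we mean a bounded operator $S$ on $L^2$ whose adjoint is bounded from $L^2$ to $M^1_v$. For $\psi\in(M^1_v)'$ and $z\in\Rdd$, the vector $\VV_S\psi(z)=S\pi(z)^*\psi\in L^2$ is defined by duality, as in \cite{Skr}:
\[
\inner{\VV_S\psi(z)}{\eta}=\inner{\psi}{\pi(z)S^*\eta}=V_{S^*\eta}\psi(z)\quad\text{for }\eta\in L^2.
\]
For $\psi\in L^2$ this is the usual meaning of $S\pi(z)^*\psi$. The coefficients of $\VV_S\psi$ in an orthonormal basis are continuous, so $\VV_S\psi$ is strongly measurable. Its pointwise norm is
\begin{equation}\label{eq:sup}
|\VV_S\psi|(z):=\|\VV_S\psi(z)\|_2=\sup_{\|\eta\|_2\le1}|V_{S^*\eta}\psi(z)|,
\end{equation}
and $\|\VV_S\psi\|_{L^{p,q}_m}$ denotes the $L^{p,q}_m$-norm of this function. For the operator window $P=\varphi_0\otimes\varphi_0$ we have $|\VV_P\psi|=|V_{\varphi_0}\psi|$, and hence $\|\VV_P\psi\|_{L^{p,q}_m}=\|\psi\|_{M^{p,q}_m}$.

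The nuclearity condition $S^*\in\nuc$ means that $S$ has an expansion
\begin{equation}\label{eq:nuclear}
S=\sum_{n=1}^\infty\xi_n\otimes\phi_n\quad\text{with}\quad N:=\sum_{n=1}^\infty\|\xi_n\|_2\|\phi_n\|_{M^1_v}<\infty,
\end{equation}
and the nuclear norm $\|S^*\|_{\mathcal N}$ is the infimum of $N$ over all such expansions. Then $S$ is an operator window, since $S^*\eta=\sum_n\inner{\eta}{\xi_n}\phi_n$. By Lemma \ref{lem:basic}(a) the series \eqref{eq:nuclear} converges in $\HS$, and $\|S\|_{\HS}\le\|S^*\|_{\mathcal N}$.

\section{Equivalent norms for modulation spaces}\label{sec:main}

We can now state the theorem.

\begin{thm}\label{thm:main}
Suppose that $S\neq0$ and $S^*\in\nuc$. Let $1\le p,q\le\infty$ and let $m$ be $v$-moderate. Then every $\psi\in(M^1_v)'$ satisfies
\[
\frac{\|S\|_{\HS}^2}{C_v^m\|S^*\|_{\mathcal N}}\,\|\psi\|_{M^{p,q}_m}\le\|\VV_S\psi\|_{L^{p,q}_m}\le C_v^m\|S^*\|_{\mathcal N}\,\|\psi\|_{M^{p,q}_m}.
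\]
\end{thm}

In \cite[Thm.~5.1]{Skr} the upper constant is the same, while the lower constant is further divided by $\|\varphi_0\|_{M^1_v}\geq1$. That result is therefore contained in Theorem \ref{thm:main}. The possibility of dropping this factor can also be read off from \cite[Thm.~1.2]{GZ}. Both bounds will come from the next lemma.

\begin{lem}[Comparison of windows]\label{lem:compare}
Let $A,B$ be operator windows, and let $\gamma\in L^2$ satisfy $|\VV_A\gamma|\in L^1_v$. For every $\psi\in(M^1_v)'$ we have $\|B\gamma\|_2\,|\VV_A\psi|\le|\VV_A\gamma|*|\VV_B\psi|$ pointwise, and consequently
\begin{equation}\label{eq:compare}
\|B\gamma\|_2\,\|\VV_A\psi\|_{L^{p,q}_m}\le C_v^m\,\|\VV_A\gamma\|_{L^1_v}\,\|\VV_B\psi\|_{L^{p,q}_m}.
\end{equation}
\end{lem}

\begin{proof}
Let $\alpha=A^*\xi$ and $\beta=B^*\eta$, where $\xi,\eta$ lie in the unit ball of $L^2$. By \eqref{eq:flip} and \eqref{eq:sup} we have $|V_\gamma\alpha(w)|\le|\VV_A\gamma|(-w)$, so $V_\gamma\alpha\in L^1_v$. By Lemma \ref{lem:basic} the right-hand side of
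\[
\inner{\beta}{\gamma}\,\alpha=\int_{\Rdd}V_\gamma\alpha(w)\,\pi(w)\beta\,dw
\]
therefore converges as a Bochner integral in $M^1_v$. The two sides are equal, since by \eqref{eq:moyal} they have the same inner product with every $f\in L^2$. Applying the bounded functional $\inner{\psi}{\pi(z)\,\cdot\,}$ to both sides gives
\begin{align*}
|\inner{\beta}{\gamma}|\,|V_\alpha\psi(z)|&\le\int_{\Rdd}|V_\gamma\alpha(w)|\,|V_\beta\psi(z+w)|\,dw\\
&\le\int_{\Rdd}|\VV_A\gamma|(-w)\,|\VV_B\psi|(z+w)\,dw.
\end{align*}
The last integral is $(|\VV_A\gamma|*|\VV_B\psi|)(z)$, which does not depend on $\xi$ or $\eta$. By \eqref{eq:sup}, the supremum of the left-hand side over $\xi$ and $\eta$ is $\|B\gamma\|_2\,|\VV_A\psi|(z)$. This proves the pointwise bound, and \eqref{eq:compare} follows from \eqref{eq:young}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an expansion \eqref{eq:nuclear}. Since $|\VV_S\varphi_0|\le\sum_n\|\xi_n\|_2|V_{\phi_n}\varphi_0|$, we get $\|\VV_S\varphi_0\|_{L^1_v}\le N$ from \eqref{eq:flip}. So \eqref{eq:compare} with $(A,B,\gamma)=(S,P,\varphi_0)$ gives
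\[
\|\VV_S\psi\|_{L^{p,q}_m}\le C_v^mN\,\|\psi\|_{M^{p,q}_m}.
\]
With $(A,B,\gamma)=(P,S,\phi_n)$ the same inequality gives
\[
\|S\phi_n\|_2\,\|\psi\|_{M^{p,q}_m}\le C_v^m\|\phi_n\|_{M^1_v}\,\|\VV_S\psi\|_{L^{p,q}_m}.
\]
Multiply by $\|\xi_n\|_2$ and sum over $n$. As
\[
\|S\|_{\HS}^2=\sum_n\inner{S}{\xi_n\otimes\phi_n}_{\HS}=\sum_n\inner{S\phi_n}{\xi_n}\le\sum_n\|\xi_n\|_2\|S\phi_n\|_2,
\]
we obtain
\[
\|S\|_{\HS}^2\,\|\psi\|_{M^{p,q}_m}\le C_v^mN\,\|\VV_S\psi\|_{L^{p,q}_m}.
\]
Taking the infimum over all expansions replaces $N$ by $\|S^*\|_{\mathcal N}$ in both bounds.
\end{proof}

\begin{exmp}[Functions as windows]
Let $0\neq\phi\in M^1_v$ and $S=\varphi_0\otimes\phi$. Then $|\VV_S\psi|=|V_\phi\psi|$, and the theorem gives the classical equivalence
\[
\frac{\|\phi\|_2^2}{C_v^m\|\phi\|_{M^1_v}}\|\psi\|_{M^{p,q}_m}\le\|V_\phi\psi\|_{L^{p,q}_m}\le C_v^m\|\phi\|_{M^1_v}\|\psi\|_{M^{p,q}_m}.
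\]
Thus any proof of Theorem \ref{thm:main} must also prove this special case. In the proof above, the general case costs only the supremum in Lemma \ref{lem:compare} and the sums over $n$.
\end{exmp}

\section{Other classes of windows}\label{sec:other}

Nothing in this section is needed for Theorem \ref{thm:main}. We record two further uses of the substitutions $(S,P,\varphi_0)$ and $(P,S,\gamma)$.

\subsection{The class of Guo and Zhao}
In \cite[Thm.~1.2]{GZ} it is shown that a bounded operator $S\neq0$ on $L^2$ satisfies \eqref{eq:intro} for all $p,q,m$ if and only if $|\VV_S\varphi_0|\in L^1_v$. Necessity is the case $\psi=\varphi_0$, $p=q=1$, $m=v$. Lemma \ref{lem:compare} gives a short proof of sufficiency.

\begin{prop}
Let $S\neq0$ be bounded on $L^2$ with $|\VV_S\varphi_0|\in L^1_v$. Then $S$ is an operator window, and for all $1\le p,q\le\infty$, all $v$-moderate $m$ and all $\psi\in(M^1_v)'$,
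\[
\frac{\|S\|_{M^1_v\to L^2}}{C_v^m}\,\|\psi\|_{M^{p,q}_m}\le\|\VV_S\psi\|_{L^{p,q}_m}\le C_v^m\|\VV_S\varphi_0\|_{L^1_v}\,\|\psi\|_{M^{p,q}_m},
\]
where the operator norm $\|S\|_{M^1_v\to L^2}$ is positive.
\end{prop}

\begin{proof}
As observed in \cite{GZ}, $\|S^*\eta\|_{M^1_v}=\|V_{S^*\eta}\varphi_0\|_{L^1_v}\le\|\eta\|_2\|\VV_S\varphi_0\|_{L^1_v}$, so $S$ is an operator window. Apply \eqref{eq:compare} to $(S,P,\varphi_0)$, and to $(P,S,\gamma)$ for every $\gamma$ in the unit ball of $M^1_v$. By \eqref{eq:moyal} the functions $\pi(z)\varphi_0\in M^1_v$ span a dense subspace of $L^2$, so $S$ does not vanish on $M^1_v$.
\end{proof}

\subsection{Other local norms}
In \cite[Sec.~8.1]{Skr} it is suggested to study the spaces that arise when $S\pi(z)^*\psi$ is measured in a norm other than that of $L^2$. Under the corresponding nuclearity condition these are again the modulation spaces.

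\begin{prop}
Let $X$ be a Banach space, and let $\xi_n\in X$ and $\phi_n\in M^1_v$ satisfy $N=\sum_n\|\xi_n\|_X\|\phi_n\|_{M^1_v}<\infty$. For $\psi\in(M^1_v)'$ put $S\psi=\sum_n\inner{\psi}{\phi_n}\xi_n$ and $|\VV_S\psi|(z)=\|\sum_nV_{\phi_n}\psi(z)\xi_n\|_X$. If $\gamma\in M^1_v$ and $S\gamma\neq0$, then for all $1\le p,q\le\infty$ and all $v$-moderate $m$,
\[
\frac{\|S\gamma\|_X}{C_v^m\|\gamma\|_{M^1_v}}\,\|\psi\|_{M^{p,q}_m}\le\|\VV_S\psi\|_{L^{p,q}_m}\le C_v^mN\,\|\psi\|_{M^{p,q}_m}.
\]
\end{prop}

\begin{proof}
For $\eta\in X'$ let $S^*\eta=\sum_n\inner{\eta}{\xi_n}\phi_n\in M^1_v$. By the Hahn-Banach theorem, \eqref{eq:sup} holds with the supremum taken over the unit ball of $X'$. In particular $|\VV_S\psi|$ is lower semicontinuous, hence measurable. The proof of Lemma \ref{lem:compare} uses only \eqref{eq:sup} and the fact that the adjoints take values in $M^1_v$. So the lemma remains true when $A$ or $B$ is the present $S$, with $\|S\gamma\|_X$ in place of $\|S\gamma\|_2$. As before $\|\VV_S\varphi_0\|_{L^1_v}\le N$, and it remains to apply \eqref{eq:compare} to $(S,P,\varphi_0)$ and $(P,S,\gamma)$.
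\end{proof}

\end{document}
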